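\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dst}{\Delta^{\mathrm{st}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Entanglement-assisted quantum codes asymptotically better
than all stabilizer codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entanglement-assisted quantum codes are usually built from quaternary
linear or additive codes, and are then stabilizer codes.
We show that this method is not asymptotically optimal.
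With $\rho n$ ebits for $n$ transmitted qubits, where $0<\rho\le1$,
stabilizer codes have positive rate exactly up to relative distance
$\frac12+\frac{\rho}{4}$, whereas nonadditive codes have positive rate
at every relative distance below $\frac23+\frac{\rho}{12}$.
For a fixed number $k\ge2$ of information qubits, distance
$(\frac23-\eps)n$ is attained with $O(\log n\log\log n)$ ebits, while
for small $\eps$ a stabilizer code needs $\Omega(n)$ ebits.
Error correction is exact throughout.
The proof rests on a Gilbert--Varshamov theorem for arbitrary spaces of
error operators.
We also prove that, without shared entanglement, the binary Plotkin
bound holds for classical messages encoded in arbitrary states of $n$
qubits.
\end{abstract}

\section{Introduction}

An entanglement-assisted quantum error-correcting code (EAQECC) with
parameters $((n,2^k,d;c))$ encodes $k$ qubits into $n$ qubits with
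distance $d$, using $c$ Bell pairs (ebits) shared in advance with the
receiver. These codes are due to Brun, Devetak and Hsieh~\cite{BDH}.
Nearly all known examples are stabilizer codes, which correspond to
additive codes over $\FF_4$. In particular, a quaternary Hermitian linear
complementary dual (LCD) code gives an EAQECC with $c=n-k$
(see~\cite{LLGF}). Araya, Harada and Saito~\cite{AHS} determined the
largest minimum weight of such codes for $k=3$. They obtained EAQECC's
meeting the Plotkin bound
\begin{equation}\label{eq:LBW}
d\le \frac{4^k}{4^k-1}\cdot\frac{3n}{4}
\end{equation}
of Lai, Brun and Wilde~\cite[Theorem~7]{LBW}.

Those codes consume almost one ebit per transmitted qubit, and
\eqref{eq:LBW} says nothing about $c$. The underlying question is how
much entanglement a given distance requires. For stabilizer codes it has
been studied through propagation rules~\cite{LEGL}, a Gilbert--Varshamov
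bound~\cite{LA}, and constructions over large fields~\cite{MO}.
Upper bounds valid for all EAQECC's are given in~\cite{GHW}
and~\cite{LA}. Nonadditive EAQECC's were found by Shin, Heo and
Brun~\cite{SHB} and by DeFranco and Nemec~\cite{DN}. We know of no
earlier proof that nonadditive EAQECC's reach a limit point of
$(k/n,d/n,c/n)$ which stabilizer codes cannot reach.

Here we give such a proof. For $0<\rho\le1$, let $\Delta(\rho)$ be the
supremum of the numbers $\delta$ with the following property: for some
$R>0$ and all large $n$, there is an $((n,2^k,d;c))$ EAQECC with
$k\ge Rn$, $d\ge\delta n$ and $c\le\rho n$. Define $\Dst(\rho)$ in the
same way using only stabilizer codes. We show that
\[
\Dst(\rho)=\frac12+\frac{\rho}{4}
\quad\text{and}\quad
\Delta(\rho)\ge\frac23+\frac{\rho}{12}.
\]
Thus $\Delta(\rho)>\Dst(\rho)$ whenever $0<\rho<1$. The saving in
entanglement can be very large. For fixed $k\ge2$ and $d\ge0.6n$, every
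stabilizer code has $c\ge n/4-2$, but there are nonadditive codes with
$c=O(\log n\log\log n)$.

The sections are arranged in the following way.
Section~\ref{Sec:pre} contains the definitions and two standard tools.
In Section~\ref{Sec:non}, we find $\Dst(\rho)$ by an elementary argument
(Proposition~\ref{prop:Dst}). We also state the Plotkin bound for
classical messages carried by entangled states
(Theorem~\ref{thm:plotkin}), whose proof is left to the Appendix.
In Section~\ref{Sec:GV}, we prove the Gilbert--Varshamov theorem
(Theorem~\ref{thm:GV}). For an evenly spread space $S$ of errors on
$\CC^N$, it gives an exact entanglement-assisted code with $N^2/\dim S$
classical messages, up to a power of $\log N$.
In Section~\ref{Sec:main}, we apply it to tensor products of symmetric
subspaces and obtain the main result (Theorem~\ref{thm:main}).
The symmetric subspace of $b$ qubits has dimension $b+1$, so it costs
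only $\log(b+1)$ ebits. Errors of weight at most $\ell$ span at most
$(\ell+1)^2$ of the $(b+1)^2$ dimensions of its operators, and the
constant $2/3$ arises as $\int_0^1(1-x^2)\,dx$.

\section{Preliminaries}\label{Sec:pre}

This section fixes the terminology and records two lemmas based on
known ideas.

\subsection{Definitions and notations}

Logarithms written $\log$ are to base $2$.
Let $\MM_N$ be the space of complex $N\times N$ matrices. Spaces of
matrices carry the inner product $\langle X,Y\rangle=\tr(X^*Y)$ and its
norm $\|\cdot\|_2$. We write $\|\cdot\|$ for the operator norm of a
matrix or of a linear map between inner product spaces. The orthogonal
projection onto a subspace $L\subset\MM_N$ is $P_L$.

Put $\cH_n=(\CC^2)^{\otimes n}$. Let $\cE_{n,t}$ be the span of the
tensor products of $n$ one-qubit operators in which at most $t$ factors
differ from the identity. An $((n,2^k,d;c))$ {\em EAQECC} is an isometry
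$V:\cH_k\otimes\cH_c\to\cH_n$ such that
\begin{equation}\label{eq:KL}
\tr_{\cH_c}(V^*EV)\in\CC I\quad\text{for all }E\in\cE_{n,d-1}.
\end{equation}
The sender applies $V$ to the message and to her halves of the $c$
ebits, and \eqref{eq:KL} is the Knill--Laflamme condition for the
resulting subspace of $\cH_{n+c}$. This is the model
of~\cite[Definition~1]{LA}. We treat $d$ as a lower bound on the minimum
distance. Appending qubits in a fixed state increases $n$ and preserves
the other parameters.

An {\em additive code} is an $\FF_2$-subspace $C$ of $\FF_4^n$, where
$\FF_4=\{0,1,\omega,\omega^2\}$. Its dimension is taken over $\FF_2$.
Its {\em hull} is $C\cap C^\perp$ with respect to the alternating form
$\sum_i(x_iy_i^2+x_i^2y_i)$. A {\em stabilizer} EAQECC with the above
parameters is called an $[[n,k,d;c]]$ code. It exists if and only if
there is an additive code $C$ with hull $H$ such that
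\[
\dim C=n+k-c,\qquad \dim H=n-k-c,
\]
and every word of $C\setminus H$ has weight at least $d$
(see~\cite{BDH} and~\cite[Section~III]{LA}). Hermitian LCD codes are the
$\FF_4$-linear codes with $H=\{0\}$.

We use Hoeffding's inequality~\cite{H} in the following form. If $\xi$
is a sum of independent random variables with values in intervals
$[0,b_i]$, then
$\Pr(\xi\le\EE\xi-x)\le\exp(-2x^2/\sum_ib_i^2)$ for $x>0$.

\subsection{From classical messages to quantum messages}

A code for classical messages becomes an EAQECC through teleportation,
as in~\cite{G}. We need a version with an isometric encoder.

\begin{lem}\label{lem:tel}
Let $K_{a,j}:\cH_c\to\cH_n$ $(1\le a\le4^k$, $1\le j\le r)$ be linear
maps with $\sum_jK_{a,j}^*K_{a,j}=I$ for every $a$. Suppose that
$\tr(K_{a',j'}^*EK_{a,j})=0$ for all $a\ne a'$, all $j,j'$ and all
$E\in\cE_{n,d-1}$. Then there is an
$((n+2k+\lceil\log r\rceil,2^k,d;c+k))$ EAQECC.
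\end{lem}
\begin{proof}
Let $(\beta_a)$ be the Bell basis of $\cH_k\otimes\cH_k$, and let
$f_{a,j}$ be orthonormal vectors in $\cH_{2k+\lceil\log r\rceil}$.
Define an isometry on $\cH_k\otimes\cH_k\otimes\cH_c$ by
\[
V(\beta_a\otimes v)=\sum_jK_{a,j}v\otimes f_{a,j}.
\]
It suffices to check \eqref{eq:KL} for operators $E\otimes E'$ with
$E\in\cE_{n,d-1}$. The $(a',a)$ block of $V^*(E\otimes E')V$ is a linear
combination of the operators $K_{a',j'}^*EK_{a,j}$. Tracing out $\cH_c$
therefore leaves a linear combination of the $\beta_a\beta_a^*$. Each
$\beta_a$ is maximally entangled, so tracing out the second factor
$\cH_k$ leaves a scalar.
\end{proof}

\subsection{Random unitary matrices}

Fix $N$. For a finite family $F=(F_\alpha)$ of matrices of equal size,
put
\[
\theta(F)=\frac1N\max\Bigl\{\Bigl\|\sum_\alpha F_\alpha^*F_\alpha\Bigr\|,
\Bigl\|\sum_\alpha F_\alpha F_\alpha^*\Bigr\|\Bigr\}.
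\]
Then $\sqrt{N\theta(F)}$ is the larger of the operator norms of the block
column and the block row formed by the $F_\alpha$. Hence $\sqrt\theta$
satisfies the triangle inequality for termwise sums. Also, $\theta$ is
subadditive under concatenation of families. For a scalar matrix
$t=(t_{\beta\alpha})$, we have
\begin{equation}\label{eq:mix}
\theta\Bigl(\bigl(\textstyle\sum_\alpha t_{\beta\alpha}F_\alpha
\bigr)_\beta\Bigr)\le\|t\|^2\,\theta(F).
\end{equation}
For a subspace $L\subset\MM_N$, let $\theta(L)$ be the value of $\theta$
on an orthonormal basis of $L$. For a complex linear map $\Phi$ from
$\MM_N$ to the $p\times q$ matrices, let $\theta(\Phi)$ be its value on
$(\Phi(B))_B$. Here and below, $B$ runs through an orthonormal basis of
$\MM_N$. By \eqref{eq:mix}, these values do not depend on the bases.

\begin{lem}\label{lem:haar}
Let $U$ be a Haar random unitary matrix in $\MM_N$, and let
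$T:\MM_N\to\MM_N$ be linear. Then
\[
\EE\|\Phi(T(U))\|\le2\|T\|\sqrt{\theta(\Phi)\ln(p+q)}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:mix}, $\theta(\Phi\circ T)\le\|T\|^2\theta(\Phi)$, so we may
take $T$ to be the identity. We use~\cite[Theorem~4.1.1]{T}: if $Z$ is a
linear combination of fixed $p\times q$ matrices with independent real
standard Gaussian coefficients, then $\EE\|Z\|\le\sqrt{2v\ln(p+q)}$, where
$v=\max\{\|\EE Z^*Z\|,\|\EE ZZ^*\|\}$.
Let $G\in\MM_N$ have independent circular complex Gaussian entries of
variance $1/N$. For $Z=\Phi(G)$ we have $v=\theta(\Phi)$.

We compare $U$ with $G$ as in~\cite{MP}. Take them to be independent.
Then $G$ has the same law as $U|G|$, and $\EE|G|=\mu I$ for a scalar
$\mu$. Since $\EE\tr|G|^2=N$ and $\EE\tr|G|^4=2N$, H\"older's inequality
gives $1\le\mu^{2/3}2^{1/3}$. Jensen's inequality now yields
$\EE\|\Phi(U)\|\le\mu^{-1}\EE\|\Phi(G)\|\le\sqrt2\,\EE\|\Phi(G)\|$.
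\end{proof}

\section{Nonexistence of some codes}\label{Sec:non}

We first establish the bounds which the codes of Section~\ref{Sec:main}
will exceed. For stabilizer codes, Plotkin's averaging argument is
enough.

\begin{prop}\label{prop:stab}
If there is an $[[n,k,d;c]]$ code, then for every integer $j$ with
$1\le j\le2k$,
\[
4(1-2^{-j})d\le2n+c-k+j.
\]
\end{prop}
\begin{proof}
Let $C$ be the additive code and $H$ its hull. Regard each coordinate as
a pair of binary coordinates. Since $\dim C-j\ge\dim H$, there is a set
$J$ of $\dim C-j$ binary coordinates containing an information set of
$H$. The words of $C$ vanishing on $J$ form a subcode $C'$ with
$\dim C'\ge j$ and $C'\cap H=\{0\}$. So the average weight of $C'$ is at
least $(1-2^{-j})d$.

Suppose that a coordinate has $i$ of its two binary coordinates in $J$.
A uniformly random word of $C'$ is nonzero there with probability at most
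$1-2^{i-2}\le(3-i)/4$. So the average weight is at most
$(3n-|J|)/4=(2n+c-k+j)/4$.
\end{proof}

The matching construction mixes binary and quaternary coordinates. This
idea is used for classical messages in~\cite{PG}.

\begin{prop}\label{prop:Dst}
For $0<\rho\le1$, we have $\Dst(\rho)=\frac12+\frac\rho4$.
\end{prop}
\begin{proof}
The upper bound follows from Proposition~\ref{prop:stab} with $j=k$.

For the lower bound, fix $0<\rho'<\rho$ and $0<\gamma<1/2$. Take $R>0$
small and $n$ large, and put $k=\lceil Rn\rceil$, $n_0=n-k$ and
$h=\lfloor\rho'n_0\rfloor$. Choose a random $\FF_2$-linear map
$\FF_2^{2k}\to\FF_4^h\times\FF_2^{n_0-h}$. Since
$4^k\exp(-2\gamma^2n_0)<1$, Hoeffding's inequality gives a choice whose
image $C_0$ has dimension $2k$ and minimum weight
$d\ge n_0/2+h/4-\gamma n_0$.

Let $H$ consist of the words of $\{0\}^h\times\{0,\omega\}^{n_0-h}$
orthogonal to $C_0$. Then $H$ is self-orthogonal and
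$\dim H\ge n_0-h-2k$. Adding a word of $H$ never lowers the weight of a
word of $C_0$. Every alternating form on $\FF_2^{2k}$ is a sum of at most
$k$ alternating forms of rank $2$, and each of these is induced by one
quaternary coordinate. Hence we can append $k$ coordinates to $C_0$ so
that its hull becomes trivial. Append zeros to $H$. Then $C_0\oplus H$ has
hull $H$ and gives an $[[n,k,d;c]]$ code with
$c=n-k-\dim H\le h+2k\le\rho n$. Finally, let $R$, $\gamma$ and
$\rho-\rho'$ tend to $0$.
\end{proof}

The next theorem is not needed for the main result. It shows that, when
no entanglement is shared, leaving the stabilizer formalism does not help
to pass relative distance $1/2$, even for classical messages. Its proof
is in the Appendix.

\begin{thm}\label{thm:plotkin}
Let $\psi_1,\ldots,\psi_M\in\cH_n$ be unit vectors such that
$\psi_b^*E\psi_a=0$ for all $a\ne b$ and all $E\in\cE_{n,d-1}$. Then
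\[
M(M-1)d\le2\lfloor M^2/4\rfloor n.
\]
\end{thm}

\section{Codes for an arbitrary space of errors}\label{Sec:GV}

In this section, $S$ is a nonzero subspace of $\MM_N$ closed under
adjoints, and $E_1,\ldots,E_s$ is an orthonormal basis of $S$. Set
\[
\eta=\theta(S),\quad r=\lceil\log N\rceil+30,\quad
\eps=\frac1{200r},\quad\theta_0=2^{-28}r^{-5}.
\]

\begin{thm}\label{thm:GV}
Let $M$ be a positive integer with $M\eta\le2^{-41}r^{-7}$. Then there
are $K_{a,j}\in\MM_N$ $(1\le a\le M$, $1\le j\le r)$ such that
$\sum_jK_{a,j}^*K_{a,j}=I$ for every $a$, and
\[
\tr(K_{a',j'}^*EK_{a,j})=0\quad
\text{for all }a\ne a',\text{ all }j,j'\text{ and all }E\in S.
\]
\end{thm}

\begin{rem}\label{rem:scalar}
If $\sum_iE_i^*E_i$ and $\sum_iE_iE_i^*$ are scalar matrices, then taking
traces gives $\eta=\dim S/N^2$. When $I\in S$, Theorem~\ref{thm:GV} is a
lower bound on the entanglement-assisted independence number of Duan,
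Severini and Winter~\cite{DSW}. Without entanglement, a greedy choice of
vectors gives $N/\dim S$ messages~\cite{KLV} (see also~\cite{W}). Our
argument is greedy as well. The new difficulty is to satisfy the quadratic
condition $\sum_jK_{a,j}^*K_{a,j}=I$ exactly with few operators. Each
operator imposes up to $\dim S$ linear conditions on all later messages.
\end{rem}

In the following three lemmas, $L$ is a subspace of $\MM_N$ and we assume
that $\eta,\theta(L)\le\theta_0$. The space $L$ will record the conditions
imposed by earlier messages. We put
\[
P=P_{L^\perp},\qquad F(X)=\bigl(P(E_1X),\ldots,P(E_sX)\bigr)
\quad(X\in\MM_N).
\]

\begin{lem}\label{lem:var}
Let $X=T(U)$, with $T$ and $U$ as in Lemma~\ref{lem:haar}, and let
$L_1,L_2\in\{S,L\}$.
\begin{itemize}
\item[\rm(i)] The matrix $P_L(X)$, and the maps $Y\mapsto P_{L_2}(YX)$ and
$Y\mapsto P_{L_2}(XY)$ from $L_1$ to $L_2$, each have expected operator
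norm at most $4\|T\|\sqrt{r\theta_0}$.
\item[\rm(ii)] $\EE\sqrt{\theta(F(X))}\le8\|T\|\sqrt{r\eta}$.
\end{itemize}
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:haar}. In every case $p+q\le2N^3$, so
$\ln(p+q)\le4r$.

(i) Regard each of the three objects as a linear function $\Phi$ of $X$.
It suffices to show that $\theta(\Phi)\le\theta_0$. For $\Phi=P_L$ we have
$\theta(\Phi)=\theta(L)$. Now let $\Phi(X)$ be the map
$Y\mapsto P_{L_2}(YX)$, and let $(Y_i)$ be an orthonormal basis of $L_2$.
For $Y\in L_1$ with $\|Y\|_2=1$,
\[
\sum_B\|P_{L_2}(YB)\|_2^2=\sum_{i,B}|\langle Y_i,YB\rangle|^2
=\sum_i\|Y^*Y_i\|_2^2\le N\theta(L_2).
\]
This bounds $\|\sum_B\Phi(B)^*\Phi(B)\|$. The adjoint of $\Phi(B)$ is
$Y\mapsto P_{L_1}(YB^*)$, so the same computation gives
$\|\sum_B\Phi(B)\Phi(B)^*\|\le N\theta(L_1)$. For multiplication by $X$ on
the left, replace $Y^*Y_i$ by $Y_iY^*$.

(ii) Let $\Phi(X)$ be the $sN\times N$ block column formed by $F(X)$. Then
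\begin{equation}\label{eq:F}
\|\Phi(X)\|_2^2\le\sum_i\|E_iX\|_2^2\le N\eta\|X\|_2^2
\quad\text{for all }X\in\MM_N.
\end{equation}
So the linear map $\Phi$ and its adjoint have norm at most $\sqrt{N\eta}$.
Let $e_1,\ldots,e_N$ be the standard basis of $\CC^N$. For unit vectors
$u\in\CC^{sN}$ and $v\in\CC^N$,
\begin{align*}
\sum_B\|u^*\Phi(B)\|^2
&=\sum_{l}\sum_B|\langle ue_l^*,\Phi(B)\rangle|^2\le N^2\eta,\\
\sum_B\|\Phi(B)v\|^2
&=\sum_{l,i,B}|\langle P(e_lv^*),E_iB\rangle|^2
=\sum_{l,i}\|E_i^*P(e_lv^*)\|_2^2\le N^2\eta.
\end{align*}
Thus $\theta(\Phi)\le N\eta$. The same holds for the block row, using
$e_lu^*$ and $ve_l^*$ in place of $ue_l^*$ and $e_lv^*$. Both block
matrices therefore have expected norm at most $4\|T\|\sqrt{Nr\eta}$, and
$\sqrt{N\theta(F(X))}$ is at most the sum of their norms.
\end{proof}

We first solve the quadratic condition approximately. Each new operator
cancels the error left by its predecessors, and the remainder is halved.

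\begin{lem}\label{lem:approx}
There are $A_1,\ldots,A_r\in L^\perp$ with
\begin{equation}\label{eq:rem}
\Bigl\|I-\sum_{j=1}^r2^{-j}A_j^*A_j\Bigr\|\le2^{1-r}
\end{equation}
such that the following hold for every $j$.
\begin{itemize}
\item[\rm(a)] $\|A_j^*A_j-I\|\le15\eps$. In particular,
$\|A_j\|,\|A_j^{-1}\|\le2$.
\item[\rm(b)] $\|P_L(XA_j)\|_2\le\eps\|X\|_2$ for all $X\in S$.
\item[\rm(c)] $\|P_S(XA_jA_i^*)\|_2\le\eps\|X\|_2$ for all $X\in S$ and
$i<j$.
\item[\rm(d)] If $j=2$, then $\|P_L(A_2A_1^{-1}Y)\|_2\le\eps\|Y\|_2$ for
all $Y\in L$.
\item[\rm(e)] $\sqrt{\theta(F(A_j))}\le32\sqrt{r\eta}$.
\end{itemize}
\end{lem}
\begin{proof}
Define Hermitian matrices $R_j$ by
\[
I-\sum_{i\le j}2^{-i}A_i^*A_i=2^{-j}(I+R_j).
\]
Then $R_0=0$ and $R_j=I+2R_{j-1}-A_j^*A_j$. We choose the $A_j$
inductively so that (a)--(e) hold and $\|R_j\|\le5\eps$. This implies
\eqref{eq:rem}.

Suppose that $A_1,\ldots,A_{j-1}$ have been chosen. Put
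$D=(I+2R_{j-1})^{1/2}$, so that $\|D\|\le2$. Let $A_j=P(UD)$, where $U$ is
a Haar random unitary matrix. As linear functions of $U$, the matrices
$UD$ and $A_j$ define maps of norm at most $2$. For $i<j$, the matrices
$A_jA_i^*$ and $A_jA_i^{-1}$ define maps of norm at most $4$.

Conditions (b), (c), (d) and the further condition $\|P_L(UD)\|\le\eps$
require at most $r+2\le2r$ operator norms to be at most $\eps$. By
Lemma~\ref{lem:var}(i) and Markov's inequality, the probability that one
of them fails is at most
\[
2r\cdot16\sqrt{r\theta_0}/\eps=6400\cdot2^{-14}<1/2.
\]
By Lemma~\ref{lem:var}(ii), condition (e) fails with probability at most
$1/2$. Fix $U$ for which none of them fails. Then $\|A_j-UD\|\le\eps$, and
hence
\[
\|R_j\|=\|D^2-A_j^*A_j\|\le4\eps+\eps^2\le5\eps.
\]
Condition (a) follows from $A_j^*A_j-I=2R_{j-1}-R_j$.
\end{proof}

The remainder in \eqref{eq:rem} is small enough to be absorbed by the
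first two operators.

\begin{lem}\label{lem:exact}
There are $K_1,\ldots,K_r\in L^\perp$ such that $\sum_jK_j^*K_j=I$ and the
space $L'=L+SK_1+\cdots+SK_r$ satisfies
\[
\theta(L')\le\theta(L)+2^{13}r^2\eta.
\]
\end{lem}
\begin{proof}
Take $A_1,\ldots,A_r$ from Lemma~\ref{lem:approx}. Consider the map
\[
\Lambda:L^\perp\oplus L^\perp\to\MM_N,\qquad
\Lambda(X_1,X_2)=A_1^*X_1+A_2^*X_2.
\]
Its adjoint is $\Lambda^*(H)=(P(A_1H),P(A_2H))$. Let $\|H\|_2=1$ and
$\beta=\|\Lambda^*(H)\|_2$. From
\[
A_2H=A_2A_1^{-1}P_L(A_1H)+A_2A_1^{-1}P(A_1H)
\]
and conditions (a) and (d), we get $\|P_L(A_2H)\|_2\le2\eps+4\beta$. Hence
$1/2\le\|A_2H\|_2\le2\eps+5\beta$, and so $\beta\ge1/20$. Therefore
$\Lambda$ has a linear right inverse $(J_1,J_2)$ of norm at most $20$.

Put $\Gamma=I-\sum_j2^{-j}A_j^*A_j$. Since $2^{r/2}\ge r$ and
$2^{r/2}\ge2^{15}\sqrt N$, inequality \eqref{eq:rem} gives
$\|\Gamma\|_2\le2^{-14}/r\le\eps/80$. Put
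\[
Q(H)=\tfrac12J_1(H)^*J_1(H)+J_2(H)^*J_2(H).
\]
Then $\|Q(H)\|_2\le400\|H\|_2^2$. So the continuous map
$H\mapsto\Gamma-Q(H)$ sends the ball of Hermitian matrices with
$\|H\|_2\le\eps/40$ into itself. By Brouwer's theorem, it has a fixed
point $H$. Set
\[
Z_1=J_1(H),\quad Z_2=2J_2(H),\quad Z_j=0\ (j\ge3),\quad
K_j=2^{-j/2}(A_j+Z_j).
\]
Then $K_j\in L^\perp$, $\|Z_j\|_2\le\eps$ and $\sum_j2^{-j}A_j^*Z_j=H/2$.
Consequently,
\[
\sum_jK_j^*K_j=(I-\Gamma)+H+Q(H)=I.
\]

It remains to estimate $\theta(L')$. Let $X_1,\ldots,X_r\in S$ with
$\sum_j\|X_j\|_2^2=1$. By (c), for $i<j$,
\[
|\langle X_iA_i,X_jA_j\rangle|=|\langle X_i,X_jA_jA_i^*\rangle|
\le\eps\|X_i\|_2\|X_j\|_2.
\]
Together with (a), this gives $\|\sum_jX_jA_j\|_2^2\ge1-15\eps-r\eps$.
Using (b), we obtain
\[
\Bigl\|P\Bigl(\sum_jX_j(A_j+Z_j)\Bigr)\Bigr\|_2
\ge\sqrt{1-15\eps-r\eps}-\eps\sqrt r-2\eps\ge\frac12.
\]
Let $\widetilde F$ be the concatenation of the families $F(A_j+Z_j)$. It
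spans $L'\cap L^\perp$, and the last inequality says that its Gram matrix
is at least $I/4$. So an orthonormal basis of $L'\cap L^\perp$ is obtained
from $\widetilde F$ by a coefficient matrix of norm at most $2$. By
\eqref{eq:mix},
\[
\theta(L')\le\theta(L)+4\theta(\widetilde F)
\le\theta(L)+4\sum_j\theta(F(A_j+Z_j)).
\]
By \eqref{eq:F}, $\theta(F(Z_j))\le\eta\|Z_j\|_2^2\le\eta$. With (e), this
gives $\sqrt{\theta(F(A_j+Z_j))}\le33\sqrt{r\eta}$. The lemma follows,
since $4\cdot33^2<2^{13}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GV}]
Start with $L_0=\{0\}$. For $a=1,\ldots,M$, apply Lemma~\ref{lem:exact} to
$L_{a-1}$ to obtain $K_{a,1},\ldots,K_{a,r}$, and put
$L_a=L_{a-1}+\sum_jSK_{a,j}$. This is permitted at every step, because
$\eta\le\theta_0$ and $\theta(L_a)\le2^{13}r^2\eta a\le\theta_0$.
If $a'<a$, then $K_{a,j}$ is orthogonal to $SK_{a',j'}$. Since $S$ is
closed under adjoints, the required traces vanish for $a'<a$. Complex
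conjugation then gives the case $a'>a$.
\end{proof}

\section{Nonadditive EAQECC's with large distances}\label{Sec:main}

We now prove the main theorem.

\begin{thm}\label{thm:main}
\begin{itemize}
\item[\rm(i)] For $0<\rho\le1$, we have
$\Delta(\rho)\ge\frac23+\frac{\rho}{12}$. In particular,
\[
\Delta(\rho)-\Dst(\rho)\ge\frac{1-\rho}{6}.
\]
\item[\rm(ii)] For every $0<\gamma<1/4$, there is a constant $C_\gamma$
with the following property. Whenever $1\le k\le n/C_\gamma$, there is an
$((n,2^k,d;c))$ EAQECC with
\[
d\ge\Bigl(\frac23-2\gamma\Bigr)n\quad\text{and}\quad
c\le C_\gamma(k+\log\log n)\log\frac nk.
\]
\end{itemize}
\end{thm}

Let $W_b\subset\cH_b$ be the space of vectors fixed by all permutations
of the qubits. Its use in quantum error correction goes back to
Ruskai~\cite{R}. It has dimension $b+1$, and $SU(2)$ acts irreducibly on
it by $g\mapsto g^{\otimes b}$. The {\em compression} of an operator $E$
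to a subspace with inclusion map $\iota$ is $\iota^*E\iota$.

\begin{lem}\label{lem:sym}
Let $W=W_{b_1}\otimes\cdots\otimes W_{b_u}$, $N=\dim W$ and
$n_0=\sum_ib_i$. Let $S\subset\MM_N$ be the compression of $\cE_{n_0,t}$
to $W$. Then
\[
\theta(S)\le\Pr(\xi_1+\cdots+\xi_u\le t),
\]
where the $\xi_i$ are independent and
$\Pr(\xi_i=\ell)=(2\ell+1)/(b_i+1)^2$ for $0\le\ell\le b_i$.
\end{lem}
\begin{proof}
The group $SU(2)^u$ acts irreducibly on $W$ by tensor products of
one-qubit unitary operators. Conjugation by these preserves $\cE_{n_0,t}$,
and hence it preserves $S$. For an orthonormal basis $(E_i)$ of $S$, the
sums $\sum_iE_i^*E_i$ and $\sum_iE_iE_i^*$ do not depend on the basis, so
they commute with the group. By Schur's lemma and Remark~\ref{rem:scalar},
$\theta(S)=\dim S/N^2$.

For $0\le\ell\le b$, let $\cF_{b,\ell}$ be the compression of
$\cE_{b,\ell}$ to $W_b$. Conjugating an operator by a permutation of the
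qubits does not change its compression. So $\cF_{b,\ell}$ consists of the
compressions of the operators $E\otimes I$, where $E$ acts on the first
$\ell$ qubits. Since $W_b\subset W_\ell\otimes\cH_{b-\ell}$, such a
compression depends only on the compression of $E$ to $W_\ell$. Thus
\[
\dim\cF_{b,\ell}\le(\ell+1)^2.
\]
Choose an ordered basis of the operators on $W_b$ by extending bases of
$\cF_{b,0}\subset\cF_{b,1}\subset\cdots$ in turn. Give its $x$-th element
the label $\ell$ if $\ell^2<x\le(\ell+1)^2$. Exactly $2\ell+1$ elements
have label $\ell$, and $\cF_{b,\ell}$ lies in the span of the elements
with label at most $\ell$. Now
\[
S=\sum_{\ell_1+\cdots+\ell_u\le t}
\cF_{b_1,\ell_1}\otimes\cdots\otimes\cF_{b_u,\ell_u}.
\]
So $S$ lies in the span of the tensor products of basis elements whose
labels sum to at most $t$. There are $N^2\Pr(\sum_i\xi_i\le t)$ of these.
\end{proof}

\begin{prop}\label{prop:finite}
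Let $p,m,k\ge1$ and $h\ge0$ be integers, and let $0<\gamma<1/2$. Put
$b=2^p-1$, $n_0=mb+h$ and $r=mp+h+30$. Suppose that
\begin{equation}\label{eq:cond}
2\gamma^2n_0/b\ge2k+41+7\log r.
\end{equation}
Then there is an $((n_0+2k+\lceil\log r\rceil,2^k,d;mp+h+k))$ EAQECC with
\[
d=\Bigl\lfloor\Bigl(\frac23-\gamma\Bigr)n_0+\frac h{12}\Bigr\rfloor+1.
\]
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:sym} with $W=W_b^{\otimes m}\otimes W_1^{\otimes h}$
and $t=d-1$. Here $N=2^{mp+h}$, so $r$ is the number used in
Section~\ref{Sec:GV}. We have
\[
\EE\xi_i=\sum_{\ell=0}^{b_i}\frac{\ell(2\ell+1)}{(b_i+1)^2}
=\frac{b_i(4b_i+5)}{6(b_i+1)}.
\]
This is at least $2b_i/3$, and it equals $3/4$ when $b_i=1$. So
$\sum_i\EE\xi_i\ge2n_0/3+h/12$. Since $\sum_ib_i^2\le bn_0$, Hoeffding's
inequality and \eqref{eq:cond} give
\[
\theta(S)\le\exp(-2\gamma^2n_0/b)\le4^{-k}2^{-41}r^{-7}.
\]
Hence Theorem~\ref{thm:GV} applies with $M=4^k$. Identify $W$ with
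$\cH_{mp+h}$, and let $\iota:W\to\cH_{n_0}$ be the inclusion. The maps
$\iota K_{a,j}$ then satisfy the hypotheses of Lemma~\ref{lem:tel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\delta<2/3+\rho/12$. Choose $0<\rho'<\rho$ and $0<\gamma<1/2$
with $\delta<2/3+\rho'/12-2\gamma$. Next choose $p$ such that $b=2^p-1$
satisfies $\rho'+p/b<\rho$. Finally choose $R>0$ so small that
\[
3R<1-\rho',\quad 2R<\gamma,\quad \rho'+p/b+R<\rho,\quad
R<\gamma^2(1-3R)/b.
\]
For large $n$, put $k=\lceil Rn\rceil$, $h=\lfloor\rho'n\rfloor$ and
$m=\lfloor((1-3R)n-h)/b\rfloor$. Then $n_0=(1-3R)n+O(1)$ and
$\log r=O(\log n)$, so \eqref{eq:cond} holds. The code of
Proposition~\ref{prop:finite} has length $(1-R)n+O(\log n)\le n$. It
satisfies
\begin{align*}
c&\le(\rho'+p/b+R)n+1\le\rho n,\\
d&\ge(2/3-\gamma-2R+\rho'/12)n-O(1)\ge\delta n.
\end{align*}
Padding it to length $n$ shows that $\Delta(\rho)\ge\delta$. The second
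assertion follows from Proposition~\ref{prop:Dst}.

(ii) Fix $\lambda\ge2/\gamma$ with
$2\gamma^2(\lambda-1)\ge57+7\log(33\lambda)$. Put $\kappa=k+\log\log n$
and $n'=(1-\gamma)n$. Take $C_\gamma\ge3\lambda+1$ so large that
$1\le k\le n/C_\gamma$ implies
\[
\lambda\kappa\le n'\quad\text{and}\quad
(5+\log(33\lambda))\kappa\le\gamma n.
\]
Let $b=2^p-1$ be the largest number of this form not exceeding
$n'/(\lambda\kappa)$. Put $m=\lfloor n'/b\rfloor$ and $h=0$. Then
\[
(\lambda-1)\kappa\le m\le3\lambda\kappa,\quad p\le\log(n/k),\quad
(1-1/\lambda)n'\le n_0\le n'.
\]
It follows that $r\le33\lambda\kappa\log n$, and so
$\log r\le(2+\log(33\lambda))\kappa$. Since $n_0/b=m$, the choice of
$\lambda$ gives \eqref{eq:cond}. The resulting code has length at most
$n'+(5+\log(33\lambda))\kappa\le n$. It satisfies
\begin{align*}
c&=mp+k\le(3\lambda+1)\kappa\log(n/k),\\
d&\ge(2/3-\gamma)(1-\gamma)(1-1/\lambda)n\ge(2/3-2\gamma)n.
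\end{align*}
Again we pad it to length $n$.
\end{proof}

\begin{rem}
For $k\ge2$, Proposition~\ref{prop:stab} with $j=4$ shows that a
stabilizer code has $c\ge\frac{15}4d-2n-2$. This is linear in $n$ at every
fixed relative distance above $8/15$, and it gives $c\ge n/4-2$ when
$d\ge0.6n$.

For a numerical example, take $k=3$, the dimension treated in~\cite{AHS}.
Proposition~\ref{prop:finite} with $p=10$, $m=20000$, $h=0$ and
$\gamma=1/15$ gives a
\[
((20460024,\ 2^3,\ 12276001;\ 200003))\ \text{EAQECC}.
\]
By Proposition~\ref{prop:stab} with $j=6$, a stabilizer code with the same
$n$, $k$ and $d$ needs more than $7400000$ ebits.
\end{rem}

\begin{rem}
An EAQECC with $k=3$ also carries eight classical messages. By
Theorem~\ref{thm:plotkin}, eight messages sent without shared entanglement
have $d\le4n/7$, whatever states are used. Thus $O(\log n\log\log n)$
ebits raise the largest possible distance by an amount linear in $n$.
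\end{rem}

\begin{rem}
Theorem~\ref{thm:main} is an existence result, and it provides no
efficient encoder or decoder. The codes have $c\ge k$, which is
unavoidable when $d-1\ge n/2$~\cite{GHW}. We have not determined
$\Delta(\rho)$ for $\rho<1$. In particular, we do not know whether
$\Delta(\rho)$ tends to $2/3$ as $\rho$ tends to $0$.
\end{rem}

\section*{Appendix}

We prove Theorem~\ref{thm:plotkin} by counting the zeros of a polynomial.
Let $\alpha_1,\ldots,\alpha_M$ be distinct primes, so that the $M(M-1)$
ratios $\alpha_a/\alpha_b$ with $a\ne b$ are distinct. For a permutation
$\pi$ of $\{1,\ldots,M\}$, let $T_\pi$ be the operator on $\cH_M$ which
moves the $a$-th qubit to position $\pi(a)$. Define
\[
O(z)=\sum_\pi\operatorname{sgn}(\pi)
\prod_{(a,b):\,b\ne\pi(a)}(\alpha_a-z\alpha_b)\;T_\pi.
\]
This operator is modelled on the Cauchy determinant formula for
correlation functions of free fermions. Identify $\cH_n^{\otimes M}$ with
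$\cH_M^{\otimes n}$ by grouping the $i$-th qubits of the $M$ factors, and
put
\[
\Psi=\psi_1\otimes\cdots\otimes\psi_M,\qquad
f(z)=\Psi^*O(z)^{\otimes n}\Psi.
\]
The polynomial $f$ has the following three properties.

\begin{itemize}
\item It is nonzero. At $z=1$, the factor indexed by $(a,a)$ vanishes, so
only the identity permutation contributes. Hence
$O(1)=\prod_{a\ne b}(\alpha_a-\alpha_b)I$ and $f(1)\ne0$.

\item It vanishes to order at least $d$ at $z_0=\alpha_a/\alpha_b$ for
$a\ne b$. Indeed, $O(z_0)$ is a linear combination of operators $T_\pi$
with $\pi(a)=b$. So a derivative of $f$ at $z_0$ of order less than $d$ is
a linear combination of numbers
$\Psi^*(O_1\otimes\cdots\otimes O_n)\Psi$ of the following kind. There is
a set $J$ with $|J|<d$ such that, for $i\notin J$, we have $O_i=T_{\pi_i}$
with $\pi_i(a)=b$.

Expand such a number in the standard basis. For $i\notin J$, the $i$-th
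index of $\psi_a$ and the $i$-th index of $\overline{\psi_b}$ enter the
matrix entry only through a Kronecker delta between them. Fix all other
indices and sum over these. The result is a multiple of $\psi_b^*E\psi_a$,
where $E$ is a matrix unit on the qubits in $J$ and the identity
elsewhere. This is zero by hypothesis.

\item It has at most $2\lfloor M^2/4\rfloor n$ nonzero roots, counted with
multiplicity. For $x,y\in\{0,1\}^M$, the $(y,x)$ entry of $O(z)$ is
\[
\prod_{a,b}(\alpha_a-z\alpha_b)\cdot
\det\Bigl(\frac{\delta_{x_a,y_b}}{\alpha_a-z\alpha_b}\Bigr)_{a,b}.
\]
It vanishes unless $x$ and $y$ have the same weight $w$. In that case the
determinant is, up to sign, a product of Cauchy determinants of orders $w$
and $M-w$. By Cauchy's formula
\[
\det\Bigl(\frac1{u_i-v_j}\Bigr)
=\pm\frac{\prod_{i<j}(u_i-u_j)(v_i-v_j)}{\prod_{i,j}(u_i-v_j)},
\]
the entry is a constant multiple of
\[
z^{\binom M2-w(M-w)}\prod_{(a,b):\,x_a\ne y_b}(\alpha_a-z\alpha_b).
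\]
The last product has $2w(M-w)$ factors. So every exponent of $z$ in $O(z)$
lies within $\lfloor M^2/4\rfloor$ of $\binom M2$. The exponents in $f$
therefore lie in an interval of length $2\lfloor M^2/4\rfloor n$.
\end{itemize}

Together these give $M(M-1)d\le2\lfloor M^2/4\rfloor n$, as claimed in
Theorem~\ref{thm:plotkin}.

\end{document}
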